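# Exotic partial waves in hard electroproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the leading twist cross section of $\gamma^*_LN\to XN$, summed over all hadronic states $X$ of mass $M$ with given exotic quantum numbers. For $\Lambda_{QCD}\ll M\ll Q$ it involves no meson coupling constant and no model distribution amplitude, because conformal symmetry expresses it through the twist-two anomalous dimensions. At the first non-vanishing order we obtain closed formulas for every exotic $J^{PC}$ in the isovector channel. Several ratios are also independent of the generalized parton distributions, for instance $\sigma(1^{-+})/\sigma(2^{++})=\pi\alpha_s/5$ and $\sigma(2^{+-})/\sigma(1^{--})=0.43\,\alpha_s$. The second ratio survives in the diffractive limit. We extend the calculation to the flavour singlet channel, including the two-gluon distribution amplitude. Energy-momentum conservation there forces a large cancellation between quarks and gluons, which also holds for individual isoscalar hybrids.

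## 1 Introduction

A quark-antiquark pair cannot carry $J^{PC}=0^{--},0^{+-},1^{-+},2^{+-},3^{-+},\dots$. Mesons with these exotic quantum numbers give access to the gluonic excitations of QCD. The best candidates are the isovector $\pi_1(1600)$ [1] and the isoscalar $\eta_1(1855)$ [2].

Anikin, Pire, Szymanowski, Teryaev and Wallon [3] showed that an isovector $1^{-+}$ meson is electroproduced at leading twist, with a sizeable rate. Their estimate needs two non-perturbative inputs on the meson side. These are a coupling $f_H\sim50$ MeV, taken from QCD sum rules [4], and the asymptotic shape of the distribution amplitude. The hard kernels of meson production are now known at one loop [5] and, for pions, at two loops [6]. To our knowledge the two meson inputs have not been removed, and the other exotic channels have not been calculated.

In this paper we remove both inputs by summing over all final states of given mass and $J^{PC}$. The sum is a spectral density of twist-two operators, which is perturbative at large mass. We determine it for all Gegenbauer moments, all exotic $J^{PC}$ and all light flavour channels.

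Several ingredients come from earlier work. Martin, Ryskin and Teubner [7] applied duality to the partial waves of a diffractively produced $q\bar q$ pair, a method that gives zero for exotic waves. The relation between the divergence of a twist-two operator and its anomalous dimension was developed in [8]. The spin decomposition of a conformal two-point function is known [9]. The lowest exotic densities, those of the local hybrid current, were computed diagrammatically in [4,10], and we use them as a check.

## 2 Production amplitude for exotic states

### 2.1 Kinematics and leading order amplitude

We consider
$$\gamma_L^*(q)+N(p_1)\to X(p)+N(p_2),\tag{1}$$
with $Q^2=-q^2$, $W^2=(q+p_1)^2$, $t=(p_2-p_1)^2$ and $M^2=p^2$. In the Bjorken limit at fixed $M$ and $t$, the amplitude factorizes for single hadrons and for multi-hadron states [11].

Let $n$ be a light-like vector and $\bar y=1-y$. With the Wilson line understood, the quark distribution amplitude is defined by
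$$\langle X|\bar q(-\kappa n/2)\,\hat n\,q(\kappa n/2)|0\rangle=(p\cdot n)\int_0^1dy\,e^{i\kappa(\bar y-y)p\cdot n/2}\phi_q(y).\tag{2}$$
The gluon distribution amplitude $\phi_g$ is normalized so that
$$f_q=\int_0^1 dy\,(2y-1)\phi_q,\qquad f_g=\int_0^1 dy\,\phi_g\tag{3}$$
are the quark and gluon contributions to the same component of the energy-momentum tensor.

For neutral states of natural parity, the leading order amplitude is, up to a phase,
$${\cal A}=\frac{e\pi\alpha_sC_F}{N_cQ}\sum_q\left(T_q^{o}V_q^{o}+T_q^{e}V_q^{e}\right),\tag{4}$$
$$V_q^{o}=\int_0^1dy\,\frac{\phi_q}{y\bar y},\qquad V_q^{e}=\int_0^1dy\,\frac{(2y-1)\phi_q+\phi_g/C_F}{y\bar y}.\tag{5}$$
This is Eq. (10) of Ref. [12], whose $\Phi^G$ equals $\phi_g/2$. The labels $o$ and $e$ refer to $C$-odd and $C$-even states. The target factors are $T_q^{o}=e_q(I_q^++I_G/C_F)$ and $T_q^{e}=-e_qI_q^-$, where
$$I_q^\pm=\int_{-1}^1dx\,{\cal H}_q(x,\xi,t)\left[\frac1{x+\xi-i0}\pm\frac1{x-\xi+i0}\right].\tag{6}$$
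Here ${\cal H}_q$ is the nucleon matrix element containing the generalized parton distributions (GPDs) $H$ and $E$, and $I_G$ is the gluon analogue of $I^+_q$ [12].

### 2.2 Distribution amplitudes and quantum numbers

The Gegenbauer polynomials $C^{3/2}_{\ell-1}$ are the derivatives $P'_\ell$ of the Legendre polynomials. We define
$$F_\ell=\int_0^1dy\,P_\ell'(2y-1)\,\phi(y),\qquad c_\ell=\frac{2\ell+1}{\ell(\ell+1)}.\tag{7}$$
Since $\int_0^1 dy\,y\bar y\,P'_\ell P'_{\ell'}=\delta_{\ell\ell'}/4c_\ell$, we have $\phi=4y\bar y\sum_\ell c_\ell F_\ell P_\ell'(2y-1)$. In the absence of $\phi_g$ this gives
$$V^{o}=4\sum_{\ell\ \rm odd}c_\ell F_\ell,\qquad V^{e}=4\sum_{\ell\ \rm even}c_\ell F_\ell .\tag{8}$$

Each moment is the matrix element of a local twist-two operator of Lorentz spin $\ell$, $\langle X|O_\ell(n)|0\rangle=(p\cdot n)^\ell F_\ell$. In the non-singlet case it obeys $\mu\,dO_\ell/d\mu=-\gamma_\ell O_\ell$ with [13]
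$$\gamma_\ell=a\,g_\ell,\qquad a=\frac{C_F\alpha_s}{2\pi},\qquad g_\ell=4S_\ell-3-\frac2{\ell(\ell+1)},\qquad S_\ell=\sum_{k=1}^\ell\frac1k .\tag{9}$$

In the rest frame of $X$ we take $n=(1,{\bf n})$. The operator $O_\ell(n)$ is then a polynomial of degree $\ell$ in the unit vector ${\bf n}$. It creates states with zero spin projection along ${\bf n}$ and with
$$J\le\ell,\qquad P=(-1)^J,\qquad C=(-1)^\ell .\tag{10}$$
These states are exotic exactly when $\ell-J$ is odd, which gives $0^{+-},1^{-+},2^{+-},3^{-+},\dots$. For the axial operators both $P$ and $C$ are reversed. The one remaining exotic wave, $0^{--}$, is their $J=0$ component for even $\ell$.

### 2.3 Spectral densities of the exotic waves

The sum over final states involves the matrix
$$\rho^J_{\ell\ell'}(M^2)=\sum_{X\ \text{of spin}\ J}\delta(M^2-M_X^2)\,F^X_\ell F^{X*}_{\ell'},\tag{11}$$
where the sum includes the internal phase space of $X$. By the addition theorem for spherical harmonics, it is read off from a correlator with two light-like directions:
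$$\int d^4x\,e^{ip\cdot x}\langle0|O_{\ell'}^\dagger(x,n')\,O_\ell(0,n)|0\rangle=2\pi(p\cdot n)^\ell(p\cdot n')^{\ell'}\sum_J\rho^J_{\ell\ell'}P_J(u),\tag{12}$$
$$u={\bf n}\cdot{\bf n}'=1-\frac{M^2\,n\cdot n'}{(p\cdot n)(p\cdot n')}.$$
We evaluate (12) in massless perturbation theory at $\mu=M$, beginning with the non-singlet operators.

At order $\alpha_s^0$ the state is a $q\bar q$ pair with momenta $\pm{\bf k}$. Its amplitude is proportional to $({\bf n}\cdot{\bf j})P'_\ell({\bf n}\cdot\hat{\bf k})$, where the spinor current ${\bf j}$ is orthogonal to ${\bf k}$. This is a spherical harmonic of degree $\ell$. The spin sum gives $8y\bar y(p\cdot n)^2$ and the phase space is $dy/8\pi$, so that
$$\rho^J_{\ell\ell'}=\delta_{\ell\ell'}\delta_{J\ell}\,N_\ell,\qquad N_\ell=\frac{N_c}{2\pi^2}\int_0^1dy\,y\bar y\,(P'_\ell)^2=\frac{N_c}{8\pi^2c_\ell}.\tag{13}$$

The same amplitude has parity $(-1)^\ell$ under ${\bf n}\to-{\bf n}$ and zero angular average, in any dimension $d=4-2\epsilon$. The exotic and $J=0$ amplitudes therefore start at order $\sqrt{\alpha_s}$. Their densities have the form $\alpha_s r+O(\epsilon\alpha_s,\alpha_s^2)$, where $r$ is the four-dimensional coefficient that we need.

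We may thus compute $r$ at the critical point $\epsilon=-\beta_0\alpha_s/4\pi+\dots$, with $\beta_0=11-2n_f/3$. At this point, correlators of gauge invariant operators are conformally covariant to all orders of perturbation theory [14]. The primary operator of spin $\ell$ differs from $O_\ell$ by $O(\alpha_s)$ multiples of total derivatives of $O_{\ell-2},O_{\ell-4},\dots$. The exotic and $J=0$ amplitudes of these operators are also $O(\sqrt{\alpha_s})$, so the difference does not affect $r$.

Primaries of different spin are orthogonal, and hence $r$ is diagonal in $\ell,\ell'$. A primary with $\gamma_\ell=0$ is conserved and creates only $J=\ell$. The densities with $J<\ell$ consequently carry a factor $\gamma_\ell$, whose coefficient can be evaluated at $d=4$.

The correlator of a primary of dimension $\Delta=\ell+2+\gamma$ is proportional to $(w+v)^\ell(-x^2)^{-\Delta}$, where $w=n\cdot n'$ and $v=-2(n\cdot x)(n'\cdot x)/x^2$. We recall how its Fourier transform [9] is obtained. Differentiation gives
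$$(n\cdot\partial)^k(n'\cdot\partial)^k(-x^2)^{k-\Delta}=\frac{2^kk!\,(\Delta-k)_k}{(-x^2)^{\Delta}}\sum_{j=0}^k\binom kj\frac{(\Delta)_j}{j!}w^{k-j}v^j ,$$
where $(z)_k$ is the Pochhammer symbol. Binomial inversion and the Chu–Vandermonde sum turn this into
$$\frac{(w+v)^\ell}{(-x^2)^{\Delta}}=\sum_{k=0}^\ell\binom\ell k\frac{(\Delta-1)_{\ell-k}\;w^{\ell-k}}{2^k(\Delta)_\ell(\Delta-k)_k}\,(n\cdot\partial)^k(n'\cdot\partial)^k(-x^2)^{k-\Delta}.\tag{14}$$
In the forward cone, the transform of $(-x^2+i0x^0)^{-\alpha}$ is an $\alpha$-independent constant times $4^{-\alpha}(M^2)^{\alpha-2}/[\Gamma(\alpha)\Gamma(\alpha-1)]$. The $k$-th term of (14) thus becomes a common factor times
$$\binom\ell k(\Delta-k-1)_\ell\;w^{\ell-k}\left[-\frac{2(p\cdot n)(p\cdot n')}{M^2}\right]^k .$$
Summing over $k$, we find
$$\sum_J\rho^J_{\ell\ell}P_J(u)\propto h(u)={}_2F_1\!\left(-\ell,\ \ell+\gamma+1;\ \gamma+1;\ \frac{1-u}2\right).\tag{15}$$

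The polynomial $h$ satisfies the Jacobi equation
$$(1-u^2)h''-[\gamma+(\gamma+2)u]\,h'+\ell(\ell+\gamma+1)h=0 .$$
Writing $h=P_\ell+\gamma h_1+O(\gamma^2)$, we obtain
$$\big[(1-u^2)h_1'\big]'+\ell(\ell+1)h_1=(1+u)P'_\ell-\ell P_\ell=\sum_{J<\ell}(2J+1)P_J .\tag{16}$$
The operator on the left multiplies $P_J$ by $(\ell-J)(\ell+J+1)$. The coefficient of $P_\ell$ is fixed by (13). For the exotic and $J=0$ waves, with $\ell>J$, we therefore arrive at
$$\rho^J_{\ell\ell'}=\delta_{\ell\ell'}\,N_\ell\,\gamma_\ell\,\frac{2J+1}{(\ell-J)(\ell+J+1)}+O(\alpha_s^2).\tag{17}$$
By chiral symmetry, the same formula holds for the non-singlet axial operators.

### 2.4 Comparison with the hybrid current correlator

For $\ell=2$, Eq. (17) gives $\rho^1_{22}=3\alpha_s/5\pi^3$ and $\rho^0_{22}=2\alpha_s/15\pi^3$. Up to a sign, $O_2=6n^\mu n^\nu\Theta_{\mu\nu}$, where $\Theta_{\mu\nu}$ is the isovector quark energy-momentum tensor. Its matrix elements are
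$$\frac{F_2M}{12}(e^*_\mu p_\nu+e^*_\nu p_\mu)\quad(J=1),\qquad\frac{F_2}6\Big(p_\mu p_\nu-\frac{M^2}4g_{\mu\nu}\Big)\quad(J=0).$$
By the equations of motion, $2\partial^\mu\Theta_{\mu\nu}$ equals the hybrid current $g\bar\psi\lambda^a\gamma^\mu G^a_{\nu\mu}\psi$ up to a sign. The transverse and longitudinal spectral functions of this current must then be
$$\frac{M^4}{36}\rho^1_{22}=\frac{\alpha_sM^4}{60\pi^3},\qquad\frac{M^4}{16}\rho^0_{22}=\frac{\alpha_sM^4}{120\pi^3}.\tag{18}$$
Both agree with the diagrammatic results in Eq. (7) of Ref. [10].

## 3 Cross sections for exotic isovector waves

For a neutral isovector state we put $T=(T_u-T_d)/\sqrt2$, with the label $o$ or $e$ fixed by $C$. We use the flux factor $16\pi(W^2-m_N^2)\lambda$ of Ref. [3], where $\lambda^2=(W^2+Q^2-m_N^2)^2+4m_N^2Q^2$. Equations (4), (8) and (11) give
$$\frac{d\sigma_L}{dt\,dM^2}=\frac{\alpha_{em}\,\alpha_s^2(Q^2)\,C_F^2}{2N_c\,Q^2\,(W^2-m_N^2)\,\lambda}\;\overline{|T|^2}\;\Omega,\qquad\Omega=\frac{8\pi^2}{N_c}\sum_{\ell,\ell'}c_\ell c_{\ell'}\rho^J_{\ell\ell'} .\tag{19}$$
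The bar denotes the average over initial and the sum over final nucleon spins.

Evolution from $M$ to $Q$ multiplies $F_\ell$ by $L^{C_Fg_\ell/\beta_0}$, with $L=\alpha_s(Q^2)/\alpha_s(M^2)$. For the ordinary wave ($C=P$, $J\ge1$) and the exotic wave ($C=-P$) of spin $J$, we find to leading logarithmic accuracy
$$\Omega_J^{\rm ord}=c_J\,L^{2C_Fg_J/\beta_0},\qquad\Omega_J^{\rm ex}=a\sum_{\ell=J+1,J+3,\dots}\frac{(2J+1)\,c_\ell\,g_\ell}{(\ell-J)(\ell+J+1)}\;L^{2C_Fg_\ell/\beta_0}.\tag{20}$$
From now on $a$ and $\alpha_s$ are taken at the scale $M$.

Without evolution, the ordinary waves summed over $J$ diverge logarithmically, because of the end points $y\to0,1$. Each exotic wave, in contrast, is finite, since the terms of (20) decrease as $\ln\ell/\ell^3$.

At fixed order, $L=1$, the series can be summed for every $J$ (Appendix A). With $\zeta_3=\sum_k k^{-3}$, the result is
$$\boxed{\ \Omega^{\rm ex}_J=a\,\frac{2J+1}{J(J+1)}\left[\frac{\pi^2}6+\frac12S_J\,g_J\right],\qquad J\ge1,\ }\tag{21}$$
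$$\boxed{\ \Omega(0^{+-})=a\Big(\zeta_3-\frac{\pi^2}{12}\Big),\qquad\Omega(0^{--})=a\Big(1+\frac{\pi^2}{12}-\zeta_3\Big).\ }\tag{22}$$
The $0^{--}$ formula refers to the charged member of the isotriplet. Only quark exchange contributes in that case, and the amplitude is the product of a target factor built from $\tilde H,\tilde E$ and of $V^e$ built from the axial distribution amplitude.

Waves of equal naturality and equal $C$ have the same target factor. Their ratios, listed in Table 1, are therefore independent of the GPDs.

| Ratio | Exact value at $L=1$ | Numerical value |
|---|---|---|
| $1^{-+}:2^{++}$ | $\pi\alpha_s/5$ | $0.628\,\alpha_s$ |
| $3^{-+}:2^{++}$ | $\frac7{10}a\,(\frac{\pi^2}6+\frac{275}{72})$ | $0.812\,\alpha_s$ |
| $0^{+-}:1^{--}$ | $\frac23a\,(\zeta_3-\frac{\pi^2}{12})$ | $0.054\,\alpha_s$ |
| $2^{+-}:1^{--}$ | $\frac59a\,(2+\frac{\pi^2}6)$ | $0.430\,\alpha_s$ |
| $0^{--}:2^{--}$ | $\frac65a\,(1+\frac{\pi^2}{12}-\zeta_3)$ | $0.158\,\alpha_s$ |

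*Table 1: Ratios of exotic to ordinary isovector cross sections at equal $M$, $Q^2$, $W$ and $t$.*

Evolution changes the first ratio only moderately. All terms of (20) are positive and $g_\ell$ increases with $\ell$, so this ratio decreases monotonically with $Q^2$ towards its $\ell=2$ term. To leading logarithmic accuracy,
$$\frac{4\alpha_s}{3\pi}\le\frac{d\sigma_L(1^{-+})}{d\sigma_L(2^{++})}\le\frac{\pi\alpha_s}5 .\tag{23}$$

The counterpart of the hybrid-to-$\rho$ ratio of Ref. [3] is, at $L=1$,
$$\frac{d\sigma_L(1^{-+})}{d\sigma_L(1^{--})}=\frac{\pi\alpha_s}9\;\frac{\overline{|T^e|^2}}{\overline{|T^o|^2}} .\tag{24}$$
For the two resonances with asymptotic distribution amplitudes, the coefficient of the same GPD ratio is $(5f_H/3f_\rho)^2\approx0.15$, taking $f_H=50$ MeV and $f_\rho=216$ MeV. Our coefficient is $0.10$ for $\alpha_s=0.3$. A rate of the size estimated in [3] thus persists in the continuum, where it no longer depends on a sum rule.

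The asymptotic distribution amplitude corresponds to the term $\ell=2$. This term supplies a fraction $20/3\pi^2\approx0.68$ of (24). The higher moments add incoherently and supply the rest.

## 4 Study of the isoscalar waves

The $C$-odd operators do not mix with two-gluon operators, so (20) applies to the $C$-odd waves of every flavour. For the $C$-even waves we must include $\phi_g$, as in the case of ordinary singlet mesons [12,15]. For even $\ell$ we define
$$G_\ell=\frac1{\ell-1}\int_0^1dy\,P''_\ell(2y-1)\,\phi_g(y),\qquad\phi_g=16y^2\bar y^2\sum_\ell\frac{c_\ell\,G_\ell}{\ell+2}\,P''_\ell(2y-1).\tag{25}$$
Since $\int_0^1dy\,4y\bar y\,P''_\ell=2$, Eq. (5) becomes
$$V_q^e=4\sum_{\ell\ \rm even}c_\ell\,(F^q_\ell+r_\ell G_\ell),\qquad r_\ell=\frac2{C_F(\ell+2)} .\tag{26}$$

### 4.1 Energy-momentum conservation for a single hybrid

For any $1^{-+}$ state $H$, the total energy-momentum tensor has a matrix element $\langle H|\Theta_{\mu\nu}|0\rangle\propto e^*_\mu p_\nu+e^*_\nu p_\mu$. Contraction with $p^\mu$ gives $M^2e^*_\nu$, so conservation forces the coefficient to vanish. Hence
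$$f_g=-\sum_qf_q\tag{27}$$
exactly, at every scale and for any quark masses.

If only $\ell=2$ is kept, as in [3], then $F_2^q=3f_q$ and $G_2=3f_g$, and
$$V^e_q=10f_q+\frac{15}4f_g=10\Big(f_q-\frac38\sum_{q'}f_{q'}\Big).\tag{28}$$
The gluon contribution thus brings no new parameter. It reduces the cross section by a factor $64$ for an $SU(3)$ singlet. For a non-strange isoscalar the factor is $16$, if the $s-\bar s$ asymmetry of the nucleon is neglected ($T^e_s=0$).

Consider now three hybrids with equal couplings and with flavour content $(u\bar u-d\bar d)/\sqrt2$, $(u\bar u+d\bar d)/\sqrt2$ and $s\bar s$ at the factorization scale. By (28), their cross sections are in the ratio
$$\overline{|T_u^e-T_d^e|^2}\ :\ \frac1{16}\,\overline{|T_u^e+T_d^e|^2}\ :\ \frac9{32}\,\overline{|T_u^e+T_d^e|^2}.\tag{29}$$
The $s\bar s$ state is produced through its gluon amplitude alone, yet its rate is $9/2$ times that of the non-strange isoscalar. For a proton with $I_u^-=2I_d^-$, the ratio (29) is $1:0.023:0.10$.

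### 4.2 Flavour singlet cross section

Let $\Sigma_\ell=\sum_qF_\ell^q$ for $n_f$ massless flavours. The pair $(\Sigma_\ell,G_\ell)$ has the anomalous dimension matrix $(\alpha_s/2\pi)\Gamma$ of deep inelastic scattering [15]:
$$\Gamma_{qq}=C_Fg_\ell,\qquad\Gamma_{qg}=-\frac{2n_f(\ell^2+\ell+2)}{\ell(\ell+1)(\ell+2)},\qquad\Gamma_{gq}=-\frac{2C_F(\ell^2+\ell+2)}{(\ell-1)\ell(\ell+1)},$$
$$\Gamma_{gg}=4N_c\Big[S_\ell-\frac1{\ell(\ell-1)}-\frac1{(\ell+1)(\ell+2)}\Big]-\beta_0 .\tag{30}$$

At order $\alpha_s^0$, the two-gluon amplitude is an even function of ${\bf n}$ times $P''_\ell({\bf n}\cdot\hat{\bf k})$. It has no exotic component in any dimension. The argument of Section 2.3 therefore applies to each of the two eigenvectors of $\Gamma$, and these are orthogonal because their dimensions differ.

In (17) we must then replace $N_\ell\gamma_\ell$ by the matrix $(\alpha_s/2\pi)\,\Gamma\,{\rm diag}(n_fN_\ell,N^g_\ell)$, where $N_\ell^g$ is the free gluon density. This matrix is symmetric, which fixes $N^g_\ell=C_FN_\ell(\ell+2)/(\ell-1)$.

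The singlet part of the amplitude contains the target factor $T=\sum_qT^e_q/\sqrt{n_f}$ and the combination $(\Sigma_\ell+n_fr_\ell G_\ell)/\sqrt{n_f}$. Contracting the matrix twice with this combination, we find that (19) and (20) hold at $L=1$ with $g_\ell$ replaced by
$$g^S_\ell=g_\ell-\frac{8n_f(\ell^2+\ell+2)}{C_F(\ell-1)\ell(\ell+1)(\ell+2)}+\frac{4n_f\,\Gamma_{gg}}{C_F^2(\ell-1)(\ell+2)} .\tag{31}$$
For $L<1$, the row vector $(1,n_fr_\ell)$ is first multiplied by $L^{\Gamma/\beta_0}$.

At $\ell=2$, Eq. (31) gives $g_2^S=g_2(1-3n_f/8)^2$, in agreement with (28). For $n_f=3$, the full $1^{-+}$ series sums to (Appendix A)
$$\Omega^S(1^{-+})=\frac32\,a\left[\frac{93}8-\frac{13\pi^2}{48}-\frac{27}4\zeta_3\right]\approx0.51\;\Omega_1^{\rm ex}.\tag{32}$$
The term $\ell=2$ contributes only $2\%$ of (32). The cancellation is thus confined to the lowest moment, and the singlet rate measures the higher moments. For the same reason, (29) should be read as a prediction of the $\ell=2$ approximation, which data on the $\eta_1$ could test.

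## 5 Diffractive production at large energy

At small $x_B$ the $C$-even factor $T^e$ is suppressed, and $1^{-+}$ production has to rely on Odderon exchange [3]. The waves $0^{+-},2^{+-},4^{+-},\dots$ are $C$-odd, however. They are produced by the same gluon GPD as the $\rho$ meson.

The GPDs and the quark charges cancel in their ratio to the $1^{--}$ wave. The third and fourth rows of Table 1 therefore hold in the diffractive regime of collinear factorization, also after summation over flavours. For $\alpha_s=0.3$ and $L=1$, the $2^{+-}$ wave amounts to $13\%$ of the $1^{--}$ wave at the same mass. Exotic production does not die out at collider energies, and the $2^{+-}$ wave is a natural place to search for it.

## 6 Note on the corrections

Equations (20)–(24) and (32) are the first non-vanishing terms for $\Lambda_{QCD}\ll M\ll Q$. They rely on quark-hadron duality after averaging over $M$, and they do not predict the rate of a single resonance. Only Section 4.1 applies to individual states. For large spin, (21) also requires $\alpha_s\ln^2J\ll1$.

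We have not calculated the higher order and power corrections for general $\ell$. Their size for $\ell=2$, $J=1$ can be read from Ref. [10]:
$$\rho^1_{22}=\frac{3\alpha_s}{5\pi^3}\left[1+5.42\,\frac{\alpha_s}\pi+\frac{20\pi^2}3\,\frac{\langle\alpha_sG^2\rangle}{\alpha_sM^4}+\dots\right]\qquad(n_f=3,\ \mu=M).\tag{33}$$
For $\alpha_s=0.25$ and $\langle\alpha_sG^2\rangle=0.07\ {\rm GeV}^4$, the radiative term is about $40\%$ and the condensate term is about $20\%$ at $M=3$ GeV. We expect the power corrections to grow with $\ell$. The formulas should therefore be used above about 3 GeV, with the usual uncertainty of a leading order result.

## 7 Conclusion

We have calculated the leading twist electroproduction cross section of every exotic partial wave at large mass. The coupling constant and the model distribution amplitude of the earlier estimate are replaced by twist-two anomalous dimensions, and the isovector result takes the closed form (21), (22). The lowest densities reproduce the known correlators of the hybrid current.

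Exotic waves are suppressed by one power of $\alpha_s(M^2)$ relative to ordinary ones, with calculable coefficients. In the isoscalar $1^{-+}$ channel, energy-momentum conservation fixes the lowest gluon moment, which cancels most of the quark contribution. The $C$-odd exotic waves remain accessible in diffraction.

## Appendix A: Evaluation of the sums

For $J\ge1$ and $L=1$, Eq. (20) reads $\Omega_J^{\rm ex}=a\,c_J\sum g_\ell b_\ell$. The sums run over $\ell=J+2k-1$ with $k\ge1$, and
$$b_\ell=\frac1{\ell-J}+\frac1{\ell+J+1}-\frac1\ell-\frac1{\ell+1}.$$
We also put $d_\ell=\ell^{-2}-(\ell+1)^{-2}$ and $A_J=\sum d_\ell$. We need three sums:
$$\sum b_\ell=\frac{S_J}2,\qquad\sum\frac{b_\ell}{\ell(\ell+1)}=\frac{S_J}{2J(J+1)}-A_J,\qquad\sum S_\ell b_\ell=\frac{S_J^2}2+\frac{\pi^2}{24}-\frac{A_J}2 .\tag{A.1}$$

In the first sum, the positive terms of $b_\ell$ cover all reciprocal integers except the even ones up to $2J$. The negative terms cover all those beyond $J$. This leaves $S_J-S_J/2$.

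The second sum follows from the first and from $b_\ell/[\ell(\ell+1)]=b_\ell/[J(J+1)]-d_\ell$.

For the third sum we use $S_\ell[1/\ell+1/(\ell+1)]=\frac12(S_{\ell+1}^2-S_{\ell-1}^2+d_\ell)$. It gives $\sum S_\ell b_\ell=U_J+\frac12S_J^2-\frac12A_J$, where
$$U_J=\lim_{N\to\infty}\left[\sum_{k=1}^NS_{J+2k-1}\Big(\frac1{2k-1}+\frac1{2J+2k}\Big)-\frac12S_{2N}^2\right].$$
Shifting $k$ by one in the second term of $U_{J-1}$, we get
$$U_J-U_{J-1}=\sum_{k\ge1}\left[\frac1{(2k-1)(J+2k-1)}-\frac1{(J+2k)(2J+2k)}\right]-\frac{S_J}{2J}.$$
The square bracket equals $b_{J+2k-1}/J$, so the difference vanishes by the first sum in (A.1). At $J=0$ all $b_\ell$ vanish, whence $U_J=U_0=A_0/2=\pi^2/24$. This establishes (A.1).

In the combination $\sum g_\ell b_\ell$ the quantity $A_J$ cancels:
$$\sum g_\ell b_\ell=\frac{\pi^2}6+2S_J^2-\frac32S_J-\frac{S_J}{J(J+1)},$$
which is (21).

For $J=0$ we have $\Omega=a\sum g_\ell d_\ell$, with $\ell$ odd for $0^{+-}$ and even for $0^{--}$. The summand is
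$$g_\ell d_\ell=4S_\ell d_\ell-d_\ell-2\big[\ell^{-3}+(\ell+1)^{-3}\big].$$
We use the Euler sums $\sum_mS_m/m^2=2\zeta_3$ and $\sum_m(-1)^{m-1}S_m/m^2=5\zeta_3/8$. The sums of $S_\ell d_\ell$, of $d_\ell$ and of the bracket are then $\frac34\zeta_3$, $\frac{\pi^2}{12}$, $\zeta_3$ for odd $\ell$, and $\frac14\zeta_3$, $1-\frac{\pi^2}{12}$, $\zeta_3-1$ for even $\ell$. This gives (22).

Finally, take $J=1$ and $n_f=3$, and let $D=(\ell-1)(\ell+2)$. Equation (31) becomes
$$C_F(g^S_\ell-g_\ell)=\frac{108S_\ell-75}D-\frac{324}{D^2}-\frac{30}{\ell(\ell+1)} .\tag{A.2}$$
With $\delta_\ell=\frac13[(\ell-1)^{-2}-(\ell+2)^{-2}]$, partial fractions give
$$\frac{b_\ell}D=\delta_\ell-\frac{b_\ell}2,\qquad\frac{b_\ell}{D^2}=\frac{(\ell-1)^{-3}+(\ell+2)^{-3}-\delta_\ell}9-\frac{b_\ell}{2D}.$$
From (A.1) and the same Euler sums we obtain
$$\sum\frac{b_\ell}D=\frac{\pi^2}{36}-\frac16,\qquad\sum\frac{b_\ell}{D^2}=\frac{\zeta_3}9-\frac{11\pi^2}{648}+\frac{13}{216},$$
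$$\sum\frac{S_\ell b_\ell}D=\frac{\zeta_3}4-\frac{\pi^2}{72},\qquad\sum\frac{b_\ell}{\ell(\ell+1)}=\frac{\pi^2}{12}-\frac34 .$$
Hence $C_F\sum(g_\ell^S-g_\ell)b_\ell=\frac{31}2-\frac{7\pi^2}{12}-9\zeta_3$. Adding $\sum g_\ell b_\ell=\pi^2/6$ after division by $C_F$ yields (32).

## References

[1] A. Rodas et al. (JPAC), Phys. Rev. Lett. 122 (2019) 042002.

[2] M. Ablikim et al. (BESIII), Phys. Rev. Lett. 129 (2022) 192002.

[3] I.V. Anikin, B. Pire, L. Szymanowski, O.V. Teryaev, S. Wallon, Phys. Rev. D 70 (2004) 011501; Phys. Rev. D 71 (2005) 034021, hep-ph/0411407.

[4] I.I. Balitsky, D.I. Diakonov, A.V. Yung, Z. Phys. C 33 (1986) 265.

[5] A.V. Belitsky, D. Müller, Phys. Lett. B 513 (2001) 349; D.Yu. Ivanov, L. Szymanowski, G. Krasnikov, JETP Lett. 80 (2004) 226; D. Müller, T. Lautenschlager, K. Passek-Kumerički, A. Schäfer, Nucl. Phys. B 884 (2014) 438.

[6] W. Chen, F. Feng, Y. Jia, Q.-T. Song, G. Tang, Z.-Y. Wang, arXiv:2604.28164.

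[7] A.D. Martin, M.G. Ryskin, T. Teubner, hep-ph/9609448; hep-ph/9701366.

[8] D. Anselmi, Nucl. Phys. B 541 (1999) 369; A.V. Belitsky, J. Henn, C. Jarczak, D. Müller, E. Sokatchev, arXiv:0707.2936; V.M. Braun, A.N. Manashov, arXiv:1111.6765.

[9] V.K. Dobrev, G. Mack, V.B. Petkova, S.G. Petrova, I.T. Todorov, Lect. Notes Phys. 63 (1977); M. Gillioz, arXiv:1807.07003; arXiv:2012.09825.

[10] K. Chetyrkin, S. Narison, Phys. Lett. B 485 (2000) 145, hep-ph/0003151. See also H.Y. Jin, J.G. Körner, Phys. Rev. D 64 (2001) 074002.

[11] J.C. Collins, L. Frankfurt, M. Strikman, Phys. Rev. D 56 (1997) 2982; A. Freund, Phys. Rev. D 61 (2000) 074010.

[12] B. Lehmann-Dronke, A. Schäfer, M.V. Polyakov, K. Goeke, Phys. Rev. D 63 (2001) 114001, hep-ph/0012108.

[13] A.V. Efremov, A.V. Radyushkin, Phys. Lett. B 94 (1980) 245; G.P. Lepage, S.J. Brodsky, Phys. Lett. B 87 (1979) 359.

[14] V.M. Braun, A.N. Manashov, S. Moch, M. Strohmaier, arXiv:1810.04993; arXiv:1601.05937.

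[15] M.K. Chase, Nucl. Phys. B 174 (1980) 109; V.N. Baier, A.G. Grozin, Nucl. Phys. B 192 (1981) 476.
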